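\documentclass{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[A short count of supersingular curves]{A short count of the supersingular curves on a Picard modular surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Shalit and Goren proved that the supersingular locus of a Picard modular surface modulo an inert prime has $c_2/3$ irreducible components. We give a short proof. The two components of Verschiebung are sections of rank 2 bundles, and both have simple zeros exactly at the superspecial points. The theorem follows by counting these points twice.
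\end{abstract}

\maketitle

Modulo a prime $p$ which is inert in the quadratic imaginary field, a Picard modular surface contains finitely many curves parametrizing supersingular abelian threefolds. Vollaard [15] described the curves and the way they meet. Their number was found by de Shalit and Goren [2], and this note gives a simpler proof of their result.

\begin{maintheorem}
Let $\bar S$ be the compactified Picard modular surface of level $N\ge3$ attached to a quadratic imaginary field $\cK$, and let $p\nmid 2N$ be inert in $\cK$. Each connected component $X$ of $\bar S\otimes\bar{\mathbb F}_p$ contains exactly $c_2(X)/3$ irreducible components of the supersingular locus, and $c_2(X)$ is the Euler characteristic of the corresponding component of $\bar S(\mathbb C)$. The total number of irreducible components is therefore $c_2(\bar S)/3$.
\end{maintheorem}

The proof in [2] computes the self-intersection of the supersingular locus. It uses the classification of unitary Dieudonn\'e modules, crystalline deformation theory at a general supersingular point, and Zink's displays at a superspecial point. It then constructs a secondary Hasse invariant, finds its order of vanishing, and concludes by Holzapfel's proportionality formula. Terakado and Yu [14] later counted the components for every signature, using the mass formula for hermitian lattices and results on affine Deligne--Lusztig varieties. On that route $c_2$ enters through its separate evaluation by Holzapfel [7].

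We need none of these tools, because we count points before curves. The Hodge bundle is the sum of a rank 2 bundle $\cP$ and a line bundle $\cL$, and Verschiebung gives maps $\cP\to\cL^{(p)}$ and $\cL\to\cP^{(p)}$. Each has a simple zero at every superspecial point and no other zero. So the number $s$ of these points on $X$ is a second Chern number in two ways. Together with a comparison of determinants, this gives
\[
s=(p^2-p+1)\,c_2(X)/3 .
\]
By Vollaard's description, the number $n$ of curves on $X$ satisfies $(p^3+1)n=(p+1)s$, and $p$ cancels. Besides standard facts on abelian schemes and surfaces, we quote only the toroidal compactification, with its Kodaira--Spencer isomorphism, and Theorem \ref{unif} below. The latter is also the starting point of [2]. No result of [2] is assumed, and all $N\ge3$ are treated at once.

Several of the ideas have a history. The two maps are studied in [2], where the simplicity of their zeros can be read off from the universal display. The relation between $n$ and $s$ is used there in the opposite direction, for large $N$. Proving simplicity of zeros by the Gauss--Manin connection goes back to Igusa [8]. Ekedahl and van der Geer counted superspecial points by Chern classes in the Siegel case [5]. Wedhorn and Ziegler [16] computed the classes of Ekedahl--Oort strata for all Shimura varieties of Hodge type, and obtained proportionality in characteristic $p$, from the Chow ring of the stack of $G$-zips. Our double count is an elementary substitute for that theory in the case at hand.

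Section 1 states the facts that we quote. Section 2 studies the two maps, and Section 3 does the counting.

\section{Background}

\subsection{The surface and its automorphic bundles}

Let $L$ be the self-dual hermitian $\cO_\cK$-lattice of signature $(2,1)$ chosen in [2], and $\mathbf G$ its group of unitary similitudes. Let $S$ be the associated fine moduli scheme of full level $N$ over $R_0=\cO_\cK[1/(2ND_\cK)]$, where $D_\cK$ is the discriminant. It classifies principally polarized abelian threefolds with a level $N$ structure and an action of $\cO_\cK$ of signature $(2,1)$, on which the Rosati involution is complex conjugation.

The scheme $S$ has a smooth proper compactification $\bar S$ over $R_0$. In each geometric fiber the boundary is a disjoint union of elliptic curves. The universal abelian scheme extends, with its $\cO_\cK$-action, to a semi-abelian scheme $\cA$ over $\bar S$, whose fibers at boundary points contain a non-zero torus. See [10], [1] and [9, Theorem 6.4.1.1].

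Let $\kappa$ be an algebraic closure of $R_0/pR_0$. Let $\Sigma:\cO_\cK\to\kappa$ be the natural map and $\bar\Sigma$ its conjugate. Since $p$ is inert, the $p$-th power map interchanges $\Sigma$ and $\bar\Sigma$. We use the following notation:
\begin{itemize}
\item $X$ is a connected component of $\bar S_\kappa$, $Y=X\cap S_\kappa$, and $C=X-Y$. All points are $\kappa$-points, and a subscript $x$ denotes the fiber at $x$.
\item $S_{ss}\subset S_\kappa$ is the supersingular locus.
\item $\mathcal E^{(p)}$ is the pull-back of a bundle $\mathcal E$ by the absolute Frobenius. For a line bundle it is $\mathcal E^{p}$, so $c_i(\mathcal E^{(p)})=p^ic_i(\mathcal E)$ in general, by the splitting principle.
\item If $\cO_\cK$ acts on $\mathcal E$, then $\mathcal E=\mathcal E(\Sigma)\oplus\mathcal E(\bar\Sigma)$ is the eigenspace decomposition.
\item $\omega$ is the bundle on $X$ of invariant differentials of $\cA$. Its summands $\cP=\omega(\Sigma)$ and $\cL=\omega(\bar\Sigma)$ have ranks 2 and 1.
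\end{itemize}

\subsection{De Rham cohomology}

The polarization gives $\cH=H^1_{dR}(\cA/Y)$ a perfect alternating pairing $\langle\,,\rangle$, horizontal for the Gauss--Manin connection $\nabla$. The summands $\cH(\Sigma)$ and $\cH(\bar\Sigma)$ are isotropic of rank 3 and dual to each other. Consequently, if $\mathcal E\subset\cH$ is an $\cO_\cK$-stable Lagrangian subbundle, then $\mathcal E(\Sigma)$ and $\mathcal E(\bar\Sigma)$ are each other's annihilators in this duality. This applies to $\mathcal E=\omega|_Y$.

\subsubsection{Kodaira--Spencer}

The map $\cP\otimes\cL\to\Omega^1_Y$ given over $Y$ by
\[
\xi\otimes\eta\mapsto\langle\nabla\xi,\eta\rangle=-\langle\xi,\nabla\eta\rangle
\]
extends to an isomorphism over $X$,
\begin{equation}\label{KS}
\cP\otimes\cL\simeq\Omega^1_X(\log C).
\end{equation}
This is [9, Theorem 6.4.1.1(4)]. The source of the map there is $\mathrm{Sym}^2\omega$ modulo the relations $(a\xi)\eta=\xi(\bar a\eta)$ for $a\in\cO_\cK$, which is $\cP\otimes\cL$. In particular, for a tangent vector $t$ at $x\in Y$,
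\begin{equation}\label{KS2}
\nabla_t\cP\subset\omega_x\quad\text{or}\quad\nabla_t\cL\subset\omega_x\qquad\Longrightarrow\qquad t=0 .
\end{equation}

\subsubsection{Verschiebung}

Every flat commutative group scheme in characteristic $p$ has a Verschiebung, which is functorial and commutes with base change [3, VII$_{\mathrm A}$, 4.3]. That of $\cA$ induces $V:\omega\to\omega^{(p)}$ over $X$. Over $Y$ this is the restriction of a map $V:\cH\to\cH^{(p)}$ commuting with $\cO_\cK$. We recall its standard properties ([11], [5, \S2]).
\begin{itemize}
\item The image of $V$ is $\omega^{(p)}$. Its kernel $\cD$ is the image of Frobenius, and is a Lagrangian subbundle.
\item Being induced by an isogeny, $V$ is horizontal. Here the connection on $\cH^{(p)}$ is the one which kills the sections $\xi^{(p)}=1\otimes\xi$.
\item If $M$ is the Dieudonn\'e module of $\cA_x$, then $\cH_x=M/pM$, $\omega_x=VM/pM$ and $\cD_x=FM/pM$.
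\end{itemize}
The point $x$ is \emph{superspecial} if $FM=VM$, that is, if $\omega_x=\cD_x$. This is the definition in [15]. By [12] it means that $\cA_x$ is a product of supersingular elliptic curves.

\subsection{Uniformization of the supersingular locus}

Fix a supersingular point of $S_\kappa$, with abelian variety $A_0$. Let $\cN$ be the reduced Rapoport--Zink space of its $p$-divisible group with additional structure. Let $I$ be the group of $\cK$-linear quasi-isogenies of $A_0$ which preserve the polarization up to a rational scalar. The action of $I$ on each rational Tate module is faithful, and gives an embedding $I\subset\mathbf G(\mathbb A_f^p)$. Let $K^p\subset\mathbf G(\mathbb A_f^p)$ be the subgroup which preserves $L\otimes\widehat{\mathbb Z}^p$ and is trivial on $L/NL$. Put
\[
\widetilde Z=\cN\times\mathbf G(\mathbb A_f^p)/K^p ,
\]
a disjoint union of copies of $\cN$, on which $I$ acts diagonally.

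\begin{theorem}[Rapoport--Zink, Vollaard]\label{unif}
(i) There is a morphism $\pi:\widetilde Z\to S_{ss}$, compatible with the $p$-divisible groups, which identifies $S_{ss}$ with $I\backslash\widetilde Z$.

(ii) Each irreducible component of $\cN$ is a projective curve with exactly $p^3+1$ superspecial points. A superspecial point of $\cN$ lies on exactly $p+1$ components, and any other point on exactly one.
\end{theorem}

Part (i) is [13, Theorem 6.30], in the form stated in the introduction of [15]. Part (ii) is [15, Theorem 3]. It is a statement about $p$-divisible groups, and does not involve the level.

\section{Verschiebung modulo an inert prime}

Since the Frobenius twist interchanges $\Sigma$ and $\bar\Sigma$, the map $V:\omega\to\omega^{(p)}$ is the sum of two maps
\[
V_\cP:\cP\to\cL^{(p)},\qquad V_\cL:\cL\to\cP^{(p)} .
\]
The composite $h=V_\cP^{(p)}\circ V_\cL$ is a section of $\cL^{p^2-1}$. It is the Hasse invariant of [6] and [2].

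\subsection{The boundary}

\begin{lemma}\label{boundary}
None of $h$, $V_\cP$, $V_\cL$ vanishes at a point of $C$. In particular, $\cL$ has degree $0$ on every component of $C$.
\end{lemma}

\begin{proof}
Let $T$ be the toric part of $\cA_x$, for $x\in C$. Its character group $\Lambda$ is a non-zero projective $\cO_\cK$-module, so $\bar\Sigma$ occurs in the quotient $\omega_T=\Lambda\otimes_{\mathbb Z}\kappa$ of $\omega_x$. The line $\cL_x$ therefore injects into $\omega_T$. The Verschiebung of a torus is an isomorphism, so $V^{(p)}\circ V$ does not kill $\cL_x$. Thus $h(x)\ne0$, and the other assertions follow.
\end{proof}

\subsection{The zeros of $V_\cP$ and $V_\cL$}

Over $Y$, the surjection $V:\cH\to\omega^{(p)}$ gives isomorphisms
\begin{equation}\label{conj}
\cH(\Sigma)/\cD(\Sigma)\simeq\cL^{(p)},\qquad
\cH(\bar\Sigma)/\cD(\bar\Sigma)\simeq\cP^{(p)} .
\end{equation}
Hence $\cD(\Sigma)$ has rank 2, like $\cP$, and $\cD(\bar\Sigma)$ has rank 1, like $\cL$.

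\begin{proposition}\label{zeros}
The zero scheme in $X$ of each of $V_\cP$ and $V_\cL$ is finite and reduced, and consists of the superspecial points.
\end{proposition}

\begin{proof}
By Lemma \ref{boundary} we need only consider $x\in Y$. In view of the ranks, $V_\cP(x)=0$ means $\cP_x=\cD(\Sigma)_x$, and $V_\cL(x)=0$ means $\cL_x=\cD(\bar\Sigma)_x$. As $\omega$ and $\cD$ are Lagrangian, each equality follows from the other by taking annihilators. Each is therefore equivalent to $\omega_x=\cD_x$, that is, to $x$ being superspecial.

Near such an $x$ choose frames $e_1,e_2$ of $\cP$ and $f$ of $\cL$, and write
\[
Ve_i=u_if^{(p)},\qquad Vf=v_1e_1^{(p)}+v_2e_2^{(p)} .
\]
For a tangent vector $t$ at $x$, the horizontality of $V$ gives
\[
V(\nabla_te_i)=t(u_i)f^{(p)},\qquad V(\nabla_tf)=t(v_1)e_1^{(p)}+t(v_2)e_2^{(p)} .
\]
If $t(u_1)=t(u_2)=0$, then $\nabla_t\cP\subset\cD_x=\omega_x$. If $t(v_1)=t(v_2)=0$, then $\nabla_t\cL\subset\cD_x=\omega_x$. In either case $t=0$ by (\ref{KS2}). So both zero schemes have trivial tangent space at $x$.
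\end{proof}

\subsection{A numerical relation between $\cP$ and $\cL$}

\begin{lemma}\label{det}
Let $\cM=\det\cP\otimes\cL^{-1}$. Then $\cM^{p+1}$ is trivial on $Y$, and on $X$ we have the equality of intersection numbers $c_1(\cP)c_1(\cL)=c_1(\cL)^2$.
\end{lemma}

\begin{proof}
We compute $\det\cH(\Sigma)$ over $Y$ in two ways. The pairing identifies $\cH(\Sigma)/\cP$ with $\cL^{-1}$, so the determinant is $\cM$. The pairing also identifies $\cD(\Sigma)$ with the dual of $\cH(\bar\Sigma)/\cD(\bar\Sigma)$, so by (\ref{conj}) the determinant is $(\det\cP)^{-p}\otimes\cL^p=\cM^{-p}$. This proves the first claim. On $X$ we therefore have $\cM^{p+1}\simeq\cO(E)$ for a divisor $E$ supported on $C$, and $c_1(\cL).E=0$ by Lemma \ref{boundary}.
\end{proof}

\section{Counting the supersingular curves}

\subsection{The number of superspecial points}

\begin{proposition}\label{points}
The number $s$ of superspecial points on $X$ is
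\[
s=(p^2-p+1)\,c_2(X)/3.
\]
\end{proposition}

\begin{proof}
Put $b=c_2(\cP)$ and, using Lemma \ref{det}, $d=c_1(\cL)^2=c_1(\cP)c_1(\cL)$. Recall that for $\mathcal E$ of rank 2 and $\mathcal F$ of rank 1,
\[
c_2(\mathcal E\otimes\mathcal F)=c_2(\mathcal E)+c_1(\mathcal E)c_1(\mathcal F)+c_1(\mathcal F)^2 .
\]
If a section of a rank 2 bundle on $X$ has a finite zero scheme, the length of that scheme is the second Chern number of the bundle [4, \S14.1]. Proposition \ref{zeros} thus gives
\begin{align*}
s&=c_2(\cP^\vee\otimes\cL^{p})=b-pd+p^2d,\\
s&=c_2(\cP^{(p)}\otimes\cL^{-1})=p^2b-pd+d .
\end{align*}
Subtracting, we find $b=d$, and hence $s=(p^2-p+1)d$. By (\ref{KS}),
\[
c_2(\Omega^1_X(\log C))=c_2(\cP\otimes\cL)=b+d+d=3d .
\]
Finally, the residue sequence $0\to\Omega^1_X\to\Omega^1_X(\log C)\to\cO_C\to0$ and the formula $c(\cO_C)=1+C+C^2$ show that the left side is $c_2(X)+(K_X+C).C$. The last term vanishes by adjunction, because $C$ is a disjoint union of elliptic curves. So $3d=c_2(X)$.
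\end{proof}

\subsection{From points to curves}

At small level the components of $S_{ss}$ may cross themselves, so we count incidences on $\widetilde Z$.

\begin{lemma}\label{incidence}
The number $n$ of irreducible components of $S_{ss}\cap X$ satisfies $(p^3+1)n=(p+1)s$.
\end{lemma}

\begin{proof}
The group $I$ acts freely on the points of $\widetilde Z$. Indeed, an element fixing a point induces an automorphism of a polarized abelian variety with level $N\ge3$ structure, and is trivial by Serre's lemma.

It also acts freely on the irreducible components. If $\gamma$ preserves a component, it permutes the finitely many superspecial points on it. Some power of $\gamma$ then fixes a point, so $\gamma$ has finite order. Moreover $\gamma$ fixes a coset $gK^p$, so it is conjugate to an element of $K^p$. Take for $\ell$ an odd prime dividing $N$, or $\ell=2$ if $4\mid N$. A matrix of finite order over $\mathbb Z_\ell$ which is congruent to $1$ modulo $N$ is the identity. Thus $\gamma$ is trivial on the $\ell$-adic Tate module, and $\gamma=1$.

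Let $n'$ be the number of $I$-orbits of components of $\pi^{-1}(X)$. Consider the pairs consisting of such a component and a superspecial point on it. Count their $I$-orbits by projecting to either member of the pair. Both actions being free, Theorem \ref{unif} gives
\[
(p^3+1)n'=(p+1)s .
\]
In particular $n'$ is finite. The image of a component under $\pi$ is closed and irreducible, and it is a curve since it contains both superspecial and other points. These curves cover $S_{ss}\cap X$. Two components with the same image contain $I$-equivalent non-superspecial points. Such a point lies on only one component, so the two components are $I$-equivalent. Hence $n'=n$.
\end{proof}

\begin{proof}[Proof of the Theorem]
By Lemma \ref{incidence} and Proposition \ref{points},
\[
n=\frac{(p+1)(p^2-p+1)}{p^3+1}\cdot\frac{c_2(X)}{3}=\frac{c_2(X)}3 .
\]
To compare with the complex surface, embed the Witt ring $W(\kappa)$ in $\mathbb C$ over $R_0$. Since $\bar S$ is smooth and proper, $X$ is the special fiber of a connected component of $\bar S_{W(\kappa)}$, whose complex fiber $X_{\mathbb C}$ is connected. Chern numbers are constant in smooth proper families. So $c_2(X)=c_2(X_{\mathbb C})$, which is the Euler characteristic of $X_{\mathbb C}$ by Gauss--Bonnet. Summing over $X$ gives the last assertion.
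\end{proof}

\subsection{A complement on connected components}

In the body of [2] the formula $3n=c_2$ is stated for a connected component of $S_{ss}$. The following fact, also due to [2], shows that this is the same statement. It was not used above, and we include a proof for completeness.

\begin{proposition}
$X$ contains at most one connected component of $S_{ss}$.
\end{proposition}

\begin{proof}
For $x\in Y$ we have $h(x)=0$ if and only if $V$ is nilpotent on $\omega_x$, that is, if and only if $\cA_x$ has $p$-rank $0$. A threefold of $p$-rank $0$ is supersingular or has slopes $1/3$ and $2/3$. The second case is impossible here, since the quadratic field $\cK\otimes\mathbb Q_p$ does not embed in a central division algebra of degree 3 over $\mathbb Q_p$. With Lemma \ref{boundary}, this shows that $Z=\operatorname{div}(h)$ has support $S_{ss}\cap X$.

The bundle $\det\omega=\cM\otimes\cL^2$ is ample on $Y$ [9, Theorem 7.2.4.1], and $\cM$ is torsion there by Lemma \ref{det}. So $\cL$ has positive degree on each component of $Z$. Suppose that $Z=Z_1+Z_2$, with $Z_1$ and $Z_2$ effective, non-zero and disjoint. Then $Z_1.Z_2=0$, while $Z_i^2=Z.Z_i=(p^2-1)c_1(\cL).Z_i>0$ for both $i$. This contradicts the Hodge index theorem.
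\end{proof}

\bigskip
\noindent\textbf{Bibliography}
\medskip

[1] J. Bella\"{\i}che: Congruences endoscopiques et repr\'esentations galoisiennes, \emph{Th\`ese}, Universit\'e Paris XI, 2002.\medskip

[2] E. de Shalit, E. Z. Goren: Supersingular curves on Picard modular surfaces modulo an inert prime, J. Number Theory \textbf{171} (2017), 391--421; arXiv:1607.04170.\medskip

[3] M. Demazure, A. Grothendieck: \emph{Sch\'emas en groupes} (SGA 3), I, LNM \textbf{151}, Springer, 1970.\medskip

[4] W. Fulton: \emph{Intersection theory}, 2nd ed., Springer, 1998.\medskip

[5] G. van der Geer: Cycles on the moduli space of abelian varieties, \emph{in: Moduli of curves and abelian varieties}, Aspects Math. \textbf{E33}, Vieweg, 1999, 65--89; arXiv:alg-geom/9605011.\medskip

[6] W. Goldring, M.-H. Nicole: The $\mu$-ordinary Hasse invariant of unitary Shimura varieties, J. Reine Angew. Math. \textbf{728} (2017), 137--151.\medskip

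[7] R.-P. Holzapfel: \emph{Ball and surface arithmetics}, Aspects Math. \textbf{E29}, Vieweg, 1998.\medskip

[8] J. Igusa: Class number of a definite quaternion with prime discriminant, Proc. Nat. Acad. Sci. USA \textbf{44} (1958), 312--314.\medskip

[9] K.-W. Lan: \emph{Arithmetic compactifications of PEL-type Shimura varieties}, London Math. Soc. Monographs \textbf{36}, Princeton, 2013.\medskip

[10] M. Larsen: Arithmetic compactification of some Shimura surfaces, \emph{in: The zeta functions of Picard modular surfaces}, Univ. Montr\'eal, 1992, 31--45.\medskip

[11] T. Oda: The first de Rham cohomology group and Dieudonn\'e modules, Ann. Sci. ENS (4) \textbf{2} (1969), 63--135.\medskip

[12] F. Oort: Which abelian surfaces are products of elliptic curves?, Math. Ann. \textbf{214} (1975), 35--47.\medskip

[13] M. Rapoport, Th. Zink: \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies \textbf{141}, Princeton, 1996.\medskip

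[14] Y. Terakado, C.-F. Yu: Mass formulas and the basic locus of unitary Shimura varieties, arXiv:2210.04054.\medskip

[15] I. Vollaard: The supersingular locus of the Shimura variety for $GU(1,s)$, Canad. J. Math. \textbf{62} (2010), 668--720; arXiv:math/0509067.\medskip

[16] T. Wedhorn, P. Ziegler: Tautological rings of Shimura varieties and cycle classes of Ekedahl--Oort strata, Algebra Number Theory \textbf{17} (2023), 923--980; arXiv:1811.04843.

\end{document}
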